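\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\defn[1]{{\bf #1}}
\newcommand\virt{^{\rm virt}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\oM}{\overline M}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fV}{\mathfrak V}
\newcommand{\des}[2]{\Big\langle{#1}\Big\rangle_{#2}}

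\title[Descendants of modular compactifications]
{Modular compactifications of spaces of maps and their gravitational descendants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the compactifications of the space of maps from pointed
curves to a smooth projective variety which are defined by an open
condition on a reduced smoothable source curve and on the degrees of
its components. We show that every such condition is local on the
curve. We then prove a formula, valid in every genus and every nonzero
degree, which expresses its descendant invariants through the usual
ones. The wall crossing formula of Alexeev and Guy is the case of
colliding markings. We make the formula explicit for all conditions in
genus one with Gorenstein curves and smooth markings.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Kontsevich stability is one of many ways to compactify the space of
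maps from smooth pointed curves to a variety $V$. Following Hassett
\cite{Has}, Alexeev--Guy \cite{AG} and Bayer--Manin \cite{BM} allowed
markings of small weight to collide. The main theorem of \cite{AG}
gives the change in the gravitational descendants across a wall in the
space of weights. Equivalently, it writes a weighted descendant as a
sum of ordinary ones, indexed by the rational tails that get contracted
\cite[Thms.~7.2, 7.9]{AG}.

One can also change the singularities of the source. Smyth \cite{Smy13}
calls any proper open substack of the stack of smoothable curves a
modular compactification. He classifies the ``stable'' ones, which
arise by contracting subcurves of Deligne--Mumford curves. Others
require new components to be inserted, as in \cite{Smy11,BKN,BB}, and
there is no general classification. For maps, examples include
Viscardi's spaces in genus one \cite{Vis} and the smoothable
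branchcurves of Alexeev--Knutson \cite{AK}. Blankers and Bozlee
\cite{BB} point out that extending the theory of \cite{AG} is
significantly harder already for Gorenstein curves of genus one.

In this paper we prove a wall crossing formula for all such stability
conditions at once, without classifying them. We first construct the
moduli spaces and their descendants. Next, we show that a stability
condition is automatically local: it modifies each connected subcurve
of degree zero separately, by a rule that does not depend on the moduli
of the rest of the curve. The rule is recorded by a stack with a torus
action, which we call a local model.

Our main result, Theorem~\ref{thm:main}, expresses the descendants as a
finite sum over bipartite graphs. One kind of vertex carries ordinary
descendants of $V$. The other carries the polynomial part of an
equivariant integral over a local model, which involves $V$ only
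through its Chern classes. For rational tails this is the formula of
\cite{AG}. It also follows that, in nonzero degree, the invariants
without psi classes are independent of the stability condition if $g=0$
or $\dim V\le2$.

In the last section we compute the coefficients for every condition in
genus one with Gorenstein curves and smooth, possibly colliding,
markings. As a corollary, Viscardi's spaces of level at least
$\dim V-1$ compute Zinger's reduced invariants without psi classes, for
every $V$.

\medskip
Earlier extensions of \cite{AG}, to cycles \cite{BC} and to quasimaps
(see \cite{GZZ}), keep the source curve nodal. For singular sources,
the closest results are Smyth's recursions for psi classes on his genus
one spaces \cite{Smy19} and the comparison of cuspidal, reduced and
ordinary genus one invariants; see \cite{BCM} for the quintic, and the
wall crossing reported in \cite[\S1.4]{Nes}. Truncated equivariant
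integrals appear as wall crossing coefficients in the work of
Ciocan-Fontanine--Kim \cite{CK}, Zhou \cite{Zho} and Nesterov
\cite{Nes}. Our master space adapts the radial alignments of
Ranganathan--Santos-Parker--Wise \cite{RSW}, and the local models are
close to Polishchuk's moduli of curves with tangent vectors \cite{Pol}.

The result has two limitations. In total degree zero we need some
component of the stable curve to survive, in the sense of
Definition~\ref{def:color}. This holds for weighted curves and for all
of Smyth's stable compactifications. Also, for singularities of genus
at least two we do not evaluate the local integrals in closed form.

\section{Stability conditions and moduli of maps}

We work over $\bC$, and Chow groups have rational coefficients. Curves
are reduced, projective and, unless stated otherwise, connected.
Markings are arbitrary points, except on a prestable curve, which is
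nodal with distinct smooth markings. We fix a smooth projective variety
$V$ of dimension $r$, an effective class $\beta$, and $g,n$ such that
$\beta\ne0$ or $2g-2+n>0$. We write $M=\oM_{g,n}(V,\beta)$.

\begin{definition}
A \defn{$\beta$-curve} is an $n$-pointed curve of arithmetic genus $g$
with an effective class, the \defn{degree}, attached to each component,
the degrees adding up to $\beta$. In a family, the degree of a
component is the sum of the degrees of the components to which it
specializes. We denote by $\fM$ the stack of prestable $\beta$-curves
whose components of degree zero are stable.
\end{definition}

Forgetting the degrees is \'etale, and $\fM$ is smooth and of finite
type, cf.\ \cite{Cos}. The stack of all pointed curves of genus $g$ is
algebraic, and bounding the number of components gives a substack of
finite type \cite[App.~B]{Smy13}. Let $\fV$ be the reduced closure in
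it of the locus of smooth curves with distinct markings.

Consider the $n$-pointed genus $g$ Kontsevich stable maps
$\phi:\wt C\to C'$ to curves $C'\in\fV$, taking markings to markings.
Let $\fB$ be the reduced closure of the locus of isomorphisms of smooth
curves. Then $\fB\to\fV$ is proper and birational. We write $\fV_\beta$
and $\fB_\beta$ for the same stacks with degrees on $C'$.

\begin{lemma}\label{lem:phi}
Let $\phi\in\fB$. Each component of $C'$ is the birational image of
exactly one component of $\wt C$. The fibers of $\phi$ are connected,
and $\phi$ is an isomorphism near any finite fiber. If $\phi^{-1}(p)$
has arithmetic genus zero, then $\cO_{C'}=\phi_*\cO_{\wt C}$ near $p$.
\end{lemma}
\begin{proof}
The map $\phi$ is the special fiber of a birational morphism of
generically smooth families over a DVR. The target is normal, since its
special fiber is reduced, so Zariski's main theorem gives all but the
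last claim. In that case $R^1\phi_*\cO$ vanishes near $p$, so
$\phi_*\cO$ commutes with restriction to the special fiber.
\end{proof}

Thus degrees lift from $C'$ to $\wt C$, with degree zero on the
contracted components. Contracting the unstable components of degree
zero gives $\sigma:\wt C\to C$ with $C\in\fM$, and so a morphism
$\fB_\beta\to\fM$.

\begin{definition}
A \defn{stability condition} is a nonempty open substack
$\fS\subset\fV_\beta$ whose preimage $B\subset\fB_\beta$ is proper over
$\fM$. We denote by $\oM_\fS$ the stack of maps $f:C'\to V$ such that
$C'$, with the degrees given by $f$, lies in $\fS$.
\end{definition}

The valuative criterion can be tested on the dense locus of smooth
curves. So the condition says that $\fS$ has finite type and unique
limits: a one-parameter family in $\fM$ with smooth generic fiber in
$\fS$ has, after a finite base change, a unique model in $\fS$ with the
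same components of nonzero degree.

\begin{example}\label{ex:conditions}\quad
\begin{enumerate}
\item Weight data $A$, or more generally simplicial complexes of
allowed collisions \cite{AG,BB}, define stability conditions with
$B\cong\fM$.
\item Every modular compactification in the sense of \cite{Smy13} is a
stability condition with $\beta=0$.
\item For $\beta\ne0$, the curves with no component of degree zero form
a stability condition. The limit is obtained by contraction
\cite[\S6.7]{BLR}. Here $\oM_\fS$ parameterizes finite maps, as in
\cite{AK}.
\item Let $g=1$, $\beta\ne0$ and $N\ge1$. Let $\fS_N$ consist of the
curves which become $N$-stable in the sense of \cite{Smy11} when $N+2$
general markings are added to each component of nonzero degree. The
singularities are nodes and elliptic $l$-fold points with $l\le N$.
Unique limits exist by \cite{Smy11}, because the limiting procedure
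there never contracts a component with $N+2$ markings. The stack
$\oM_{\fS_N}$ is Viscardi's space of level $N$.
\end{enumerate}
\end{example}

\begin{lemma}\label{lem:closed}
Over $\fB_\beta$, composition with $\phi$ is a proper morphism from the
space of maps $C'\to V$ of the given degrees to the space of maps
$\wt C\to V$ of the given degrees.
\end{lemma}
\begin{proof}
Both spaces are separated and of finite type over the base. Take a
family over a DVR with uniformizer $t$, and a map $f:\wt C\to V$ which
factors through $C'$ generically. By Lemma~\ref{lem:phi}, $f$ is
constant on the fibers of $\phi$, so it factors as a continuous map.

For a local function $y$ on $V$, write $t^kf^*y=\phi^*a$ with
$a\in\cO_{C'}$ and $k\ge0$ minimal. If $k>0$, then $a$ vanishes on the
special fiber of $C'$, which is reduced. So $t$ divides $a$, a
contradiction. Hence $k=0$, and $f$ factors.
\end{proof}

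\begin{theorem}\label{thm:proper}
The stack $\oM_\fS$ is a proper Deligne--Mumford stack.
\end{theorem}
\begin{proof}
Maps of the given degrees from $\wt C$ and from $C$ are the same thing.
So $\oM_\fS\times_\fS B$ is proper over $M\times_\fM B$ by
Lemma~\ref{lem:closed}, and hence is proper. Its projection to
$\oM_\fS$ is proper and surjective. Therefore both $\oM_\fS$ and its
diagonal are universally closed, and $\oM_\fS$ is proper.

The automorphism groups are thus proper. They are also affine, except
possibly for a smooth unmarked curve of genus one, in which case $f$ is
nonconstant. So they are finite.
\end{proof}

In the same way, the automorphism groups of $B$ relative to $\fM$ are
finite.

\section{Gravitational descendants}

For any family of curves $\pi:C'\to S$, the space of maps to $V$ has
the relative perfect obstruction theory $(R\pi_*f^*T_V)^\vee$, coming
from the derived mapping stack \cite{STV}. It commutes with base
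change. If $S$ is pure dimensional, we define the virtual class as the
virtual pullback of $[S]$.

Virtual pullback commutes with Gysin maps, flat pullback and proper
pushforward \cite{Man,HW}, \cite[App.~B]{BS}. We also use two standard
rules, whose proofs in \cite{Beh} do not depend on the other
singularities of the curve:
\begin{itemize}
\item gluing two smooth points to a node corresponds to the Gysin
pullback along the diagonal of $V$;
\item in degree zero, the space of maps is $S\times V$, with
obstruction bundle $R^1\pi_*\cO\otimes T_V$.
\end{itemize}
We call them the \defn{splitting rules}.

\begin{definition}
If the dualizing sheaf is invertible along the $i$-th marking $s_i$
over $\fS$, put $\psi_i=c_1(s_i^*\omega_\pi)$. For
$\gamma_i\in H^{2*}(V,\bQ)$ and $k_i\ge0$, with $k_i=0$ whenever
$\psi_i$ is not defined, set
\[
\des{\prod_{i=1}^n\tau_{k_i}(\gamma_i)}{\fS}
=\int_{[\oM_\fS]\virt}\prod_{i=1}^n\psi_i^{k_i}\,
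\mathrm{ev}_i^*\gamma_i .
\]
The ordinary descendants of degree $\beta$ carry the subscript $g$
instead.
\end{definition}

Since $B\to\fS$ is proper and birational, the integral may be computed
on $\oM_\fS\times_\fS B$. In particular, for weight data it agrees with
the definition in \cite{AG}. From now on the $k_i$ and $\gamma_i$ are
fixed.

\section{Stability conditions are local}

\begin{definition}\label{def:color}
A \defn{coloring} of a family of prestable curves makes each component
of each fiber black or white, with at least one white component in each
fiber. We require that a component be black if and only if it
specializes to a union of black components.

An \defn{extremal assignment} $Z$ is a coloring of the universal curve
over $\fM$ in which black components have degree zero, cf.\
\cite{Smy13}. It is \defn{compatible} with $\fS$ if, at every point of
$B$, the strict transforms in $\wt C$ of the white components of $C$
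are not contracted by $\phi$.
\end{definition}

If $\beta\ne0$, the assignment $Z_0$ which makes all components of
degree zero black is compatible with \emph{every} stability condition.
For Example~\ref{ex:conditions}(1), in any degree, and for Smyth's
stable compactifications, one may make black exactly the contracted
components. We fix $\fS$ and a compatible $Z$.

Let $\fK$ be the stack of colored prestable curves, of any genus and
with any markings, whose black components are stable. It is \'etale
over the stack of prestable curves.

Consider points of $\fB$ together with a coloring of $\wt C$ such that
$\phi$ contracts no white component. Contracting the unstable black
components gives a diagram
\[
C\xleftarrow{\ \sigma\ }\wt C\xrightarrow{\ \phi\ }C',\qquad C\in\fK .
\]
Let $\fA$ be the open substack of those diagrams which have finitely
many automorphisms over $C$. For $S\to\fK$, let
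$\fA_S=(S\times_\fK\fA)_{\rm red}$. For a disjoint union of families we
take the product over $S$. By compatibility, $B$ is an open substack of
$\fA_\fM$.

\begin{lemma}\label{lem:iso}
For a point of $\fA$, let $O\subset C$ be the complement of the black
components. Then $\sigma$ and $\phi$ identify $\sigma^{-1}(O)$ with $O$
and with an open subset of $C'$, respectively.
\end{lemma}
\begin{proof}
Suppose that $\sigma^{-1}(x)$ is a curve for some $x\in O$. It is a
black rational tree which meets only white components, and it contains
a component $D$ with at most two special points. Since $\phi$ is
stable, it does not contract $D$.

Every curve fiber of $\phi$ meeting $D$ lies in the tree. By
Lemma~\ref{lem:phi}, the automorphisms of $D$ fixing its special points
therefore descend to $C'$. This contradicts finiteness. So $\sigma$ is
an isomorphism over $O$. The fibers of $\phi$ through $\sigma^{-1}(O)$
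are then finite, and Lemma~\ref{lem:phi} applies again.
\end{proof}

We call the union of the black components of the fibers of a family its
\defn{black locus}.

\begin{lemma}[Transplanting]\label{lem:transplant}
Let $C_1,C_2$ be families in $\fK$, or disjoint unions of such, over an
analytic space $S$. An isomorphism between neighborhoods of their black
loci, preserving colors and markings, induces an isomorphism between
the two analytic stacks $\fA_S$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:iso} and flatness, a family of diagrams over $C_1$
modifies $C_1$ only along the black locus. So it can be cut out and
pasted into $C_2$, and this preserves automorphisms over the curve. We
must check that each resulting diagram is smoothable, that is, lies in
$\fB$.

Choose a smoothing of the original diagram over a disk. Draw small
circles on the white components around the points where they meet the
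black locus. After shrinking the disk, the smoothing is trivial on
annuli around these circles. Keep the part inside the circles, and glue
on the part of $C_2$ outside them, with its nodes smoothed by $xy=t$.
This smooths the new diagram.
\end{proof}

We will need to turn some components of degree zero white. Let $\fM^+$
be the stack of colored prestable $\beta$-curves with the following
property: contracting all edges between white vertices of the dual
graph gives the graph of a curve in $\fM$, colored by $Z$. This
property is open, so $\fM^+$ is \'etale over $\fK$, and $\fM$ is open
in $\fM^+$. The \defn{type} of a curve in $\fM^+$ is the bipartite
graph obtained by contracting all edges whose ends have the same color.

\begin{theorem}[Locality]\label{thm:local}
The stack $B$ extends to an open substack $B^+\subset\fA_{\fM^+}$,
proper over $\fM^+$, with the following property. Let
$C_1,C_2\in\fM^+$, and take an isomorphism of neighborhoods of their
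black loci which is compatible with an isomorphism of their types. Then
transplanting identifies the fibers of $B^+$ over $C_1$ and $C_2$.
\end{theorem}
\begin{proof}
Suppose first that $C_1,C_2\in\fM$. Fix the type and the germ along the
black locus. A curve with these data is given by a white curve for each
white vertex of the type, with local coordinates at the attaching
points. Any two choices are joined by a chain of families in $\fM$ over
connected manifolds $S$: smooth the nodes between white components,
move in the moduli of smooth curves, and interpolate between the
coordinates.

For such a family, Lemma~\ref{lem:transplant} identifies $\fA_S$ with
$S\times\fA_{C_1}$. Given $t\in S$, both $B_S$ and $S\times B_t$ are
open in this product and proper over $S$. The part of either one lying
outside the other therefore has a closed image in $S$, which misses
$t$. So $B_t$ is locally constant, and hence constant. This proves the
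property for $B$.

For $C\in\fM^+$, smoothing the nodes between white components gives a
curve in $\fM$ with the same type and the same germ. Define the fiber
of $B^+$ over $C$ by transplanting from this curve. By the first part,
this is independent of choices and has the stated property.

Now take a small analytic chart $S$ of $\fM^+$ at $C$. Cut the family
along circles as in Lemma~\ref{lem:transplant}, and replace the outside
by fixed smooth curves. This gives a family $S\to\fM$ with the same
types and the same neighborhood of the black locus. So $B^+_S$ is
identified with a pullback of $B$, and is analytically open and proper
over $S$.

Every point outside $B^+$ is a limit of points of $\fA_\fM\setminus B$,
again by smoothing the nodes between white components. So the
complement of $B^+$ is the closure of $\fA_\fM\setminus B$, and is
Zariski closed. Finally, the number of components of $C'$ is locally
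bounded over $\fM^+$, because $B$ has finite type. Thus $B^+\to\fM^+$
has finite type, and it is proper because it is analytically proper.
\end{proof}

\begin{definition}
Let $\Sigma^+(Z)$ be the finite set of dual graphs of curves in $\fM$
in which no edge or loop has both ends black. Let
$\Sigma(Z)\subset\Sigma^+(Z)$ consist of the graphs in which every edge
joins a black vertex to a white one.

A \defn{cell} $v$ of $\Gamma\in\Sigma^+(Z)$ is a black vertex, or an
edge with both ends white. To a black vertex we attach the triple
$(h,m,I)$ consisting of its genus, its number of edges and its set of
markings. To an edge we attach $(0,2,\varnothing)$.
\end{definition}

For a cell $v$, let $U_v$ parameterize prestable curves $E$ of genus
$h$, marked by $I$ and by points $q_1,\dots,q_m$, with a nonzero
tangent vector at each $q_j$ and with finitely many automorphisms. We
make a component white if it contains some $q_j$. This gives a smooth
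morphism $U_v\to\fK$. A \defn{collar} is a rational component whose
only special points are one $q_j$ and one node.

If $v$ is a vertex, $U_v$ is the total space of $\bigoplus_jT_{q_j}$
over $\oM_v:=\oM_{h,m+|I|}$, where a zero vector corresponds to a
collar. If $v$ is an edge, $U_v=\bA^1$ and the origin $\oM_v$ is a pair
of collars.

The torus $T_v=\bG_m^m$ rescales the tangent vectors. Let $x_j$ be the
first Chern class of $T_{q_j}E$ on $[U_v/T_v]$. In the two cases, the
zero section $\oM_v$ has equivariant Euler class
\[
\varepsilon_v=\prod_{j=1}^m(-x_j-\psi_{q_j}),\qquad\text{resp.}\qquad
\varepsilon_v=-x_1-x_2 .
\]

\begin{corollary}[Local models]\label{cor:models}
For each cell $v$ of $\Gamma$ there is a $T_v$-invariant open substack
$U'_v\subset\fA_{U_v}$, proper and birational over $U_v$, with the
following property. Choose an entirely white curve for each white
vertex of $\Gamma$, and attach curves $E_v\in U_v$ to these at the
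points $q_j$. Then the fiber of $B^+$ over the resulting curve is, up
to nilpotents, the product of the fibers of the $U'_v$.
\end{corollary}
\begin{proof}
Here transplanting is just cutting at nodes, which is algebraic. So
$B^+$ pulls back to an open substack $U'\subset\prod_v\fA_{U_v}$,
proper over $\prod U_v$. It does not depend on the tangent vectors nor,
by Theorem~\ref{thm:local}, on the white curves.

Let $U'_v$ be the slice of $U'$ obtained by fixing smooth curves $E_w$
for all $w\ne v$. By the same theorem, it does not depend on these
curves. Smooth curves are dense in each $\fA_{U_w}$, since $U_w\to\fK$
is smooth. As $U'$ is open, it follows that $U'\subset\prod U'_v$. Both
sides are proper over $\prod U_v$ and the right side is irreducible, so
they are equal.
\end{proof}

The local model $U'_v$ may depend on the position of $v$ in $\Gamma$,
and not only on $(h,m,I)$. For an edge, $U'_v=U_v$.

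\section{The master space}\label{sec:master}

We interpolate between $\fS$ and Kontsevich stability by letting the
white part of the curve grow.

Let $G$ be a dual graph in $\fM$, with edge lengths $\ell_e\ge0$, and
let $s\ge0$. Contract the edges of length zero, and let $\delta$ be the
distance to the set of white vertices. Insert a bivalent vertex at each
interior point of an edge where $\delta=s$, or where $\delta$ has a
local maximum less than $s$. Then make a vertex white if
$\delta\le s$, and black otherwise. Call the result $\wh G$.

An edge of $\wh G$ is \defn{lower} if $\delta\le s$ on it, and then
$\delta$ has slope $\pm1$ there. Otherwise it is \defn{upper}, and
$\delta>s$ in its interior. Let $0=\rho_0<\dots<\rho_k=s$ be the
\defn{levels}, that is, $s$ together with the values of $\delta$ at the
white vertices of $\wh G$. The \defn{parameters} are the differences
$\rho_i-\rho_{i-1}$ and the lengths of the upper edges.

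\begin{lemma}\label{lem:W}
There is a smooth stack $W$ with a proper birational morphism of
Deligne--Mumford type $W\to\fM\times\bA^1$. This morphism is
equivariant for the scaling of the coordinate $u$ on $\bA^1$, and is an
isomorphism over $u\ne0$. The stack $W$ carries an equivariant family
of colored curves $\wh C$ with dual graphs $\wh G$, which defines a
morphism $W\to\fM^+$.
\end{lemma}
\begin{proof}
Fix $\wh G$ and the index of the level of each white vertex. Every
white vertex of positive level has a lower edge going down. So for any
positive values of the parameters, the prescribed levels are again the
values of $\delta$, and $\delta>s$ at the black vertices and inside the
upper edges. Hence the points $(\ell,s)$ with these data form a
relatively open simplicial cone, with the parameters as coordinates.

Setting a parameter to zero contracts the corresponding edges. It gives
data of the same kind, with the remaining parameters. So the cones
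subdivide $\bR_{\ge0}^{E(G)}\times\bR_{\ge0}$, compatibly with
automorphisms and edge contractions. The face $s=0$ is not subdivided.

Give each cone the lattice on which its parameters are integers, and
let $s$ correspond to the divisor $u=0$. This defines a toroidal
modification $W$ of $\fM\times\bA^1$, with a root stack structure that
makes it smooth. Each edge length of $\wh G$ is a sum of parameters, so
$\wh G$ defines a prestable modification $\wh C$ of the universal
curve; see \cite{CCUW,RSW} for this dictionary. We give the new
components degree zero. Every white vertex of $\wh G$ is joined by
lower edges to a white vertex of $G$, so $\wh C\in\fM^+$.
\end{proof}

We use the same symbol for a piecewise linear function and for its
divisor class. Thus an edge length restricts to $-\psi-\psi'$ where the
node persists. We write $z$ for the equivariant class of $s$, that is,
of the divisor $u=0$.

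For $\Gamma\in\Sigma^+(Z)$, let $\fM_\Gamma$ be the product, over the
white vertices, of the corresponding stacks $\fM$. Its universal curve
is colored by $Z$. The construction above with $s=\infty$, applied to
this possibly disconnected curve, gives a modification
$\wt\fM_\Gamma\to\fM_\Gamma$. On it, let $\rho$ be the maximum of
$\delta$.

The half-edges $j$ at the white vertices of $\Gamma$ correspond to the
points $q_j$ of the cells. Let $\psi_j$ be the psi class of such a
half-edge, and $\delta_j$ the value of $\delta$ at the vertex carrying
it. Let $N_\Gamma\to\wt\fM_\Gamma$ be the bundle with fiber
$\prod_vU_v$ associated to the line bundles with classes
\begin{equation}\label{eq:x}
x_j=z+\psi_j-\delta_j .
\end{equation}

\begin{lemma}\label{lem:fixed}
There are equivariant morphisms $\iota_\Gamma:N_\Gamma\to W$, \'etale
onto branches of the divisor $u=0$, with normal bundles of class
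$z-\rho$. Over $N_\Gamma$, the curve $\wh C$ consists of the curves
$E_v$ attached to entirely white curves.

The locus where $\bG_m$ has infinite stabilizers relative to $\fM$ is a
disjoint union of closed substacks $F_\Gamma$, $\Gamma\in\Sigma^+(Z)$.
Its preimage in $N_\Gamma$ is the zero section
$\wt\fM_\Gamma\times\prod\oM_v$, which is \'etale of degree
$|\Aut\Gamma|$ over $F_\Gamma$.
\end{lemma}
\begin{proof}
In the chart given by a cone, a point of $W$ consists of the following
data:
\begin{itemize}
\item the curve $\wh C$, and a line bundle with a section for each
$\rho_i-\rho_{i-1}$;
\item an identification of the product of these with $(\cO,u)$;
\item for each lower edge, an identification of the corresponding
partial product with the smoothing parameter of that node.
\end{itemize}
Upper edges carry no condition.

Consider the branch on which the section for $s-\rho_{k-1}$ vanishes.
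There the lower edges ending at level $s$ remain nodes. Cut $\wh C$ at
these nodes. Let $\Gamma$ be the graph obtained by contracting all the
other edges and suppressing the inserted bivalent vertices that remain.
The part below level $s$ is a point of $\wt\fM_\Gamma$, with
$\rho=\rho_{k-1}$. The other part has one connected component $E_v$ for
each cell.

A component of $E_v$ is white exactly when it has a lower edge, that
is, when it contains a point $q_j$. The only remaining data are the
identifications $T_j\otimes T_{q_j}E_v\cong\cO(s-\delta_j)$. They make
$E_v$ an arbitrary point of $U_v$, twisted as in \eqref{eq:x}. So, once
the graph is identified with $\Gamma$, the branch is $N_\Gamma$.

A stratum is fixed exactly when its cone is preserved by small changes
of $s$ with $\ell$ fixed. This means that $s>0$ and that every vertex
of level $s$ is an inserted vertex with one lower and one upper edge.
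Equivalently, every $q_j$ lies on a collar, which defines the zero
section. The cone determines $\Gamma$, so the $F_\Gamma$ are disjoint.
\end{proof}

Let $Y$ be the reduced closure of $B\times\bG_m$ in
$W\times_{\fM^+}B^+$. It is proper and birational over $W$. Let
$Y_\Gamma\to\wt\fM_\Gamma$ be the bundle with fiber $\prod_vU'_v$ given
by \eqref{eq:x}.

\begin{lemma}\label{lem:Y}
One has $\iota_\Gamma^![Y]=[Y_\Gamma]$.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:models}, the reduction of
$N_\Gamma\times_{\fM^+}B^+$ is $Y_\Gamma$, which is irreducible and
birational to $N_\Gamma$. So $\iota_\Gamma^![Y]$ is a multiple of
$[Y_\Gamma]$. At the generic point of $N_\Gamma$, the curve $\wh C$ has
no black components. There $Y\to W$ is an isomorphism, by
Lemma~\ref{lem:iso} and Zariski's main theorem. So the multiple is one.
\end{proof}

\section{Wall crossing formula}

For a rational function of $x_1,x_2,\dots$, let $[\ \cdot\ ]_+$ denote
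its \defn{polynomial part}: expand it in the region
$|x_1|\gg|x_2|\gg\cdots$, and keep the monomials with no negative
exponent. For Laurent polynomials the order of the variables does not
matter.

\begin{definition}
Let $p:U'_v\to U_v$ be the projection, and let $\pi:E'\to U'_v$ be the
target of $\phi$. Let $\cT_v$ be a formal vector bundle of rank $r$,
whose Chern classes are independent variables. The
\defn{local integral} is the equivariant integral over $U'_v$
\[
I_v=\int_{\oM_v}\frac1{\varepsilon_v}\,
p_*\Big(e(R^1\pi_*\cO\otimes\cT_v)\prod_{i\in I}\psi_i^{k_i}
\cap[U'_v]\Big),
\]
where the $\psi_i$ are taken on $E'$. We put $P_v=[I_v]_+$.
\end{definition}

For a vertex, $I_v$ is a Laurent polynomial in the $x_j$. Both $I_v$
and $P_v$ are homogeneous in the $x_j$ and the Chern classes, of degree
\begin{equation}\label{eq:degree}
d_v=(r-3)h+3-2m+\sum_{i\in I}(k_i-1).
\end{equation}
For an edge, $I_v=-1/(x_1+x_2)$ and $P_v=0$.

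\begin{definition}
For $\Gamma\in\Sigma^+(Z)$, let $M_\Gamma$ parameterize ordinary stable
maps, one for each white vertex, such that the half-edges belonging to
a cell $v$ all map to one point $\mathrm{ev}_v\in V$. Its virtual class
is the Gysin pullback of the product of the virtual classes along the
small diagonals. For a marking $i$ on a black vertex $v$, put
$\mathrm{ev}_i=\mathrm{ev}_v$. For a polynomial $P$ in the $x_j$ and
the Chern classes of the $\cT_v$, set
\[
\langle P\rangle_\Gamma=\int_{[M_\Gamma]\virt}
P\big|_{x_j=\psi_j,\ \cT_v=\mathrm{ev}_v^*T_V}\cdot\Theta,\qquad
\Theta=\prod_{i\text{ on white}}\psi_i^{k_i}
\prod_{i=1}^n\mathrm{ev}_i^*\gamma_i .
\]
\end{definition}

By the K\"unneth decomposition of the diagonals,
$\langle P\rangle_\Gamma$ is a polynomial in the ordinary descendants
of $V$.

\begin{theorem}[Wall crossing]\label{thm:main}
Let $\fS$ be a stability condition and $Z$ a compatible extremal
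assignment; for instance, let $\beta\ne0$, let $\fS$ be arbitrary, and
let $Z=Z_0$. Then
\[
\des{\prod_{i=1}^n\tau_{k_i}(\gamma_i)}{\fS}
=\sum_{\Gamma\in\Sigma(Z)}\frac1{|\Aut\Gamma|}
\des{\prod_{v\text{ \rm black}}P_v}{\Gamma}.
\]
The graph with one vertex contributes the ordinary descendant.
\end{theorem}

We first record two consequences. For a set of markings $I$, put
$k_I=\sum_{i\in I}k_i-|I|+1$ and $\gamma_I=\prod_{i\in I}\gamma_i$. As
usual, $\tau_k=0$ for $k<0$.

\begin{corollary}[{\cite[Thms.~7.2, 7.9]{AG}}]\label{cor:AG}
Let $\fS$ be given by weight data or by a simplicial complex, and let
$\Delta$ be the complex of allowed collisions. Then
\[
\des{\prod_i\tau_{k_i}(\gamma_i)}{\fS}
=\sum_{\Pi}(-1)^{n-|\Pi|}
\des{\prod_{I\in\Pi}\tau_{k_I}(\gamma_I)}{g},
\]
where $\Pi$ runs over the partitions of $\{1,\dots,n\}$ into faces of
$\Delta$.
\end{corollary}
\begin{proof}
Let $Z$ make the contracted components black. Then $h=0$ and $m\le2$.
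If $m=1$, then $I\in\Delta$ and $E'=\bP^1$. Since $\omega(2q_1)$ has
degree zero, $\psi_i=x_1$. Hence
\[
I_v=x_1^{\sum k_i}\int_{\oM_{0,|I|+1}}\frac1{-x_1-\psi}
=(-1)^{|I|-1}x_1^{k_I}.
\]
The case $m=2$ occurs only for zero weights. There $\omega(q_1+q_2)$ is
trivialized by the residue at $q_1$, so $\psi_i=0$. If all the $k_i$,
$i\in I$, vanish, then $d_v<0$. In either case $P_v=0$.
\end{proof}

Adding one face $I$ to $\Delta$ adds the partitions containing $I$.
Their sum is the simple wall crossing term of \cite[Thm.~7.2]{AG}.

\begin{corollary}
Let $\beta\ne0$ and all $k_i=0$, and let $\fS$ be any stability
condition.
\begin{enumerate}
\item If $g=0$ or $\dim V\le2$, the invariants of $\fS$ equal the
Gromov--Witten invariants.
\item If $\dim V=3$, there are polynomials $p_h$ of degree at most $h$,
with $p_0=1$, depending only on $\fS$, such that
\[
\des{\prod_i\tau_0(\gamma_i)}{\fS}
=\sum_{h=0}^gp_h(-K_V\beta)\des{\prod_i\tau_0(\gamma_i)}{g-h}.
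\]
\end{enumerate}
\end{corollary}
\begin{proof}
By \eqref{eq:degree}, $d_v<0$ if $h=0$ or $r\le1$. For $r=2$ only the
triple $(1,1,\varnothing)$ remains. It inserts a multiple of
$\tau_0(1)$, which gives zero by the string equation.

For $r=3$ only $(h,1,\varnothing)$ and $(h,1,\{i\})$ with $h\ge1$
remain. The first inserts $a\tau_1(1)+b\tau_0(K_V)$ for some constants
$a,b$, and the second inserts a multiple of $\tau_0(\gamma_i)$. Apply
the dilaton equation and then the divisor equation.
\end{proof}

The proof of the theorem has three steps. Localization on the master
space gives a formula involving $z$. We rewrite it as a graph sum with
coefficients independent of the maps. We then identify the coefficients
by applying the same argument to the local models.

Let $\wt M_\Gamma=M_\Gamma\times_{\fM_\Gamma}\wt\fM_\Gamma$, with its
virtual class.

\begin{lemma}\label{lem:localization}
There is a polynomial $R(z)$ such that $R(0)$ is the left side of
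Theorem~\ref{thm:main} and, expanding in powers of $z^{-1}$,
\[
R(z)=\sum_{\Gamma\in\Sigma^+(Z)}\frac1{|\Aut\Gamma|}
\int_{[\wt M_\Gamma]\virt}\frac z{z-\rho}\,
\prod_vI_v(z+\psi_j-\delta_j)\cdot\Theta .
\]
\end{lemma}
\begin{proof}
Let $X\to Y$ be the space of maps $C'\to V$ of the given degrees. By
Lemma~\ref{lem:closed} it is proper over the Deligne--Mumford stack
$M\times_\fM W$, which is proper over $M\times\bA^1$. The equivariant
class $\alpha=\prod\psi_i^{k_i}\cap[X]\virt$ pushes forward to
$a(z)\times[\bA^1]$, with $a(z)\in A_*(M)[z]$. Let $R(z)$ be the
integral of $\prod\mathrm{ev}_i^*\gamma_i$ over $a(z)$. Restricting to
$u\ne0$ sets $z=0$, and there $Y=B\times\bG_m$. This identifies $R(0)$.

Apply the localization theorem \cite[\S5.3]{Kre} to the pushforward of
$\alpha$ to $M\times_\fM W$. By Lemma~\ref{lem:fixed}, the contribution
of $F_\Gamma$ is computed by applying $\iota_\Gamma^!$, restricting to
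the zero section, and dividing by
$|\Aut\Gamma|\,(z-\rho)\prod\varepsilon_v$.

By Lemma~\ref{lem:Y}, $\iota_\Gamma^![X]\virt$ is the virtual class of
the space of maps over $Y_\Gamma$. There $C'$ consists of the curves
$E'_v$, of degree zero, attached by nodes to the curve over
$\wt\fM_\Gamma$. The inserted rational bridges of the latter change
neither the maps, nor the obstruction theory, nor the psi classes. By
the splitting rules, the class is therefore the flat pullback of
$[\wt M_\Gamma]\virt$, capped with
$\prod_ve(R^1\pi_*\cO_{E'_v}\otimes\mathrm{ev}_v^*T_V)$.

Integrating over the fibers gives $\prod I_v$ with the substitution
\eqref{eq:x}. The remaining factor $z$ is the class of the origin in
$\bA^1$.
\end{proof}

\begin{lemma}\label{lem:expansion}
There are Laurent series $Q_\Gamma(z)$ in $z^{-1}$, with coefficients
polynomial in the $x_j$ and the Chern classes, such that
\[
R(z)=\sum_{\Gamma\in\Sigma^+(Z)}\frac1{|\Aut\Gamma|}
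\langle Q_\Gamma(z)\rangle_\Gamma .
\]
They are built only from the graphs obtained by degenerating the black
vertices of $\Gamma$, the functions $\delta$ on these graphs, local
integrals, and integrals of psi and Hodge classes at black vertices.
\end{lemma}
\begin{proof}
Consider the term of a graph $\Gamma_1$ in
Lemma~\ref{lem:localization}. Expand its integrand in $z^{-1}$, the
$\psi_j$ and the Chern classes. Each coefficient is a piecewise
polynomial function $F$ on the subdivision defining
$\wt\fM_{\Gamma_1}$.

The pushforward of $F$ to $\fM_{\Gamma_1}$ is the class of a compatible
system of polynomials $F_G(\ell)$, indexed by the dual graphs $G$ in
$\fM_{\Gamma_1}$ \cite{Bri,MPS}. By Brion's formula,
\[
F_G=\prod_{e\in E(G)}\ell_e\cdot\sum_\tau F|_\tau\,e_\tau ,
\]
where $\tau$ runs over the maximal cones subdividing
$\bR_{\ge0}^{E(G)}$, and $e_\tau$ is the equivariant multiplicity of
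$\tau$.

Let $F_G^\circ\prod\ell_e$ be the sum of the monomials of $F_G$ which
involve every $\ell_e$. Sorting monomials by the set of variables they
involve shows that the pushforward equals
\[
\sum_G\frac1{|\Aut G|}\,\xi_{G*}F_G^\circ(-\psi_e-\psi'_e),
\]
where $\xi_G$ is the gluing morphism.

Insert $G$ into $\Gamma_1$ and apply the splitting rules. Each black
vertex of $G$ contributes its moduli of stable curves times $V$, with
the Euler class of $R^1\pi_*\cO\otimes T_V$. In each connected black
subgraph, the diagonals along a spanning tree identify the copies of
$V$, and each further edge contributes $c_r(T_V)$.

Now integrate over the moduli of the black vertices. What remains is
$\langle P\rangle_\Gamma$ for a polynomial $P$, where $\Gamma$ is
obtained by contracting the edges between black vertices.

It remains to collect terms. A pair $(\Gamma_1,G)$ is the same as a
graph $\Gamma$, a stable graph inserted at each of its black vertices,
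and a choice of the vertices and edges which are the cells of
$\Gamma_1$. For fixed $\Gamma$ there are finitely many such choices.
Let $Q_\Gamma$ be the sum of their contributions, each divided by the
number of its automorphisms over $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to show that each $Q_\Gamma$ is a polynomial in $z$ with
$Q_\Gamma(0)=\prod_vP_v$, the product being over all cells. We may then
set $z=0$ in Lemma~\ref{lem:expansion}. The graphs outside $\Sigma(Z)$
drop out, since $P_v=0$ for an edge.

Fix $\Gamma$. We repeat Section~\ref{sec:master} and the last two
lemmas with the following changes.
\begin{itemize}
\item Replace $\fM$ by $S=\prod_v[U_v/T_v]$, with the colored curve
$\coprod E_v$. The master space is defined as before, since each
$U_v\to\fK$ is smooth.
\item Attach fixed smooth white curves at the $q_j$, as prescribed by
$\Gamma$. This maps the master space to $\fM^+$. Pull back $B^+$, and
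then detach these curves again.
\item Replace the space of maps over any base by the base itself, and
omit the $\gamma_i$. As virtual class, take the fundamental class
capped with $\prod_ve(R^1\pi_*\cO\otimes\cT_v)$, where the $v$-th
factor refers to the $v$-th connected component of the curve.
\end{itemize}
By the normalization sequence, this class obeys the splitting rules,
with a factor $c_r(\cT_v)$ for each loop.

A dual graph $G$ in $S$ determines a dual graph in $\fM$: attach the
white vertices of $\Gamma$ and contract the new edges. The two graphs
have the same edges, the same black vertices and the same function
$\delta$. By Corollary~\ref{cor:models}, corresponding cells have the
same local models. So the proofs of both lemmas apply, and produce the
same series $Q$.

They give an identity of Laurent series in $z^{-1}$ with coefficients
in $A^*(S)$ and the Chern classes; as usual, we use finite dimensional
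approximations of the classifying stacks of the tori. Divide by
$\prod\varepsilon_v$ and integrate over $\prod\oM_v$. The left side
becomes a polynomial $R_\Gamma(z)$ with $R_\Gamma(0)=\prod I_v$. The
right side is a sum over the graphs $G$ in $S$ with no edge between
black vertices.

In one of these graphs every $q_j$ lies on a collar. It has no
automorphisms, and it corresponds to $\Gamma$. A collar has no moduli,
and its psi class at the node is $x_j$. So this graph contributes
$Q_\Gamma(z)$.

Every other $G$ has a white vertex which is not a collar. If this
vertex is stable, its moduli space is the total space of
$\bigoplus T_{q_j}$ over a moduli space of stable curves, the sum being
over the $q_j$ that it carries. The integrand is pulled back from the
base. So these variables $x_j$ occur only through the factors
$1/(-x_j-\psi_{q_j})$. If the vertex is unstable, it is the whole curve
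$E_v$ of an edge $v$, and its two variables occur only through
$1/\varepsilon_v$. In both cases the polynomial part of the term is
zero.

Therefore $Q_\Gamma(z)=[R_\Gamma(z)]_+$. This is a polynomial in $z$,
and its value at zero is $[\prod I_v]_+=\prod P_v$.
\end{proof}

\section{Gorenstein conditions in genus one}

Let $g=1$, $\beta\ne0$ and $Z=Z_0$. Assume that all curves in $\fS$ are
Gorenstein and that their markings are smooth points. The singularities
are then nodes and elliptic $l$-fold points \cite[App.~A]{Smy11}. Let
$\Delta$ be the complex of the sets of markings which coincide on some
curve in $\fS$.

If a curve in $\fS$ has a rational tail of degree zero with markings
$J$, then $J\notin\Delta$. Otherwise, by openness, $\fS$ would contain
both a general smooth curve on which the markings $J$ coincide, and the
same curve with a general tail in their place. These are two limits of
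one family. So such a tail lies in the smooth, proper, connected space
$\oM_J$ of $\Delta$-stable rational curves marked by $J$ and by one
more point $\bullet$ which collides with nothing \cite{BB}. Put
\[
b_J=(-1)^{\sum_{i\in J}k_i}\quad(J\in\Delta),\qquad
b_J=\int_{\oM_J}\frac{\prod_{i\in J}\psi_i^{k_i}}{1-\psi_\bullet}
\quad(J\notin\Delta).
\]
The last integral is given by Corollary~\ref{cor:AG}. If no markings
collide, then in both cases $b_J$ is the coefficient of
$\prod t_i^{k_i}$ in $(1+\sum_{i\in J}t_i)^{|J|-2}$.

\begin{definition}
Let $v$ be a black vertex with triple $(1,m,I)$, let $\Pi$ be a
partition of $I$, and put $l=m+|\Pi|$. Take $l$ rational curves forming
an elliptic $l$-fold point, and add one special point to each:
\begin{itemize}
\item on the first, the point $q_1$;
\item on the next $m-1$, nodes joining them to collars carrying
$q_2,\dots,q_m$;
\item on the branch indexed by $J\in\Pi$, the coincident markings $J$
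if $J\in\Delta$, and a node joining it to a tail in $\oM_J$ otherwise.
\end{itemize}
These curves form a family $F_\Pi=\prod_{J\notin\Delta}\oM_J$. We call
$\Pi$ \defn{allowed} if some curve of $F_\Pi$ occurs as a curve $E'$ in
the local model $U'_v$.
\end{definition}

For Viscardi's condition $\fS_N$, the partition $\Pi$ is allowed
exactly when $m+|\Pi|\le N$. Put $\kappa_l=(-1)^{l-1}(l-1)!/24$.

\begin{theorem}\label{thm:genusone}
If $h=0$, then $P_v=0$ unless $m=1$ and $I\in\Delta$, in which case
$P_v=(-1)^{|I|-1}[x_1^{k_I}]_+$. If $h=1$, then
\[
P_v=\Bigg(\sum_{\Pi\text{ \rm allowed}}\kappa_{m+|\Pi|}
\prod_{J\in\Pi}b_J\Bigg)
\left\{\frac{c(\cT_v)}{\prod_{j=1}^m(1-x_j)}\right\}_{d_v},
\]
where the braces denote the part of degree
$d_v=r-2m+\sum_{i\in I}(k_i-1)$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:local}, membership in $U'_v$ depends only on $E'$.
The condition is that attaching white curves at the $q_j$ and smoothing
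the new nodes gives a curve in $\fS$. So $U'_v$ is proper and
birational over an open substack $\overline U$ of the stack of
smoothable curves with tangent vectors. As in Theorem~\ref{thm:proper},
$\overline U$ is a separated Deligne--Mumford stack. Its fixed locus is
the image of that of $U'_v$, and so is proper. We compute $I_v$ by
localization on $\overline U$.

On a fixed curve, the torus moves the component containing $q_1$. So
this component is rational, with one other special point on its
normalization. There are three cases.

If that point is a node, the component is a collar. Then $x_1$ occurs
only in the denominator for smoothing this node, and the polynomial
part is zero.

If it is a smooth point, then $h=0$, $m=1$ and $I\in\Delta$. By
openness this curve does occur when $I\in\Delta$. It contributes
$x_1^{\sum k_i}(-x_1)^{1-|I|}$, which proves the first claim.

Otherwise it is an elliptic $l$-fold point. An automorphism scales the
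tangent lines of all its branches equally, so each branch has at most
one other special point. Each has at least one, since the automorphism
group is finite. This point is not a $q_j$ with $j\ne1$, since
$x_j\ne x_1$. Thus the other $q_j$ lie on collars. If such a collar is
not attached directly to a branch, then $x_j$ occurs only through
$1/(-x_j-\psi)$, and the polynomial part is zero.

We are left with the curves in the families $F_\Pi$. The intersection
of $F_\Pi$ with $\overline U$ is open in $F_\Pi$. It is also proper,
being a union of components of the fixed locus. So it is all of $F_\Pi$
if $\Pi$ is allowed, and empty otherwise.

On $F_\Pi$, the line $R^1\pi_*\cO$ and the tangent lines at the outer
ends of the branches all have class $x_1$. The contribution of $F_\Pi$
is the product of the following factors.
\begin{itemize}
\item The Euler class gives $\sum_ac_{r-a}(\cT_v)\,x_1^a$.
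\item The deformations of the $l$-pointed elliptic $l$-fold curve form
the affine cone over $\oM_{1,l}(l-1)$, polarized by $\lambda=\psi_i$
\cite{LP}. Its degree is $(l-1)!/24$ \cite{Smy19}. So the equivariant
multiplicity of the cone is
$\frac{(l-1)!}{24}(-x_1)^{-l-1}=\kappa_lx_1^{-l-1}$.
\item Smoothing the node on the collar of $q_j$ gives $1/(x_1-x_j)$.
\item A block $J\in\Delta$ gives $(-x_1)^{\sum k_i}/x_1^{|J|-1}$. A
block $J\notin\Delta$ gives
$\int_{\oM_J}\prod\psi_i^{k_i}/(x_1-\psi_\bullet)$. Both equal
$b_Jx_1^{k_J}$.
\end{itemize}
The total exponent of $x_1$ in the $a$-th term is
$e=a-m-1+\sum_{i\in I}(k_i-1)$. Finally,
$[x_1^e/\prod_{j>1}(x_1-x_j)]_+$ is the complete symmetric polynomial
of degree $e-m+1$ in $x_1,\dots,x_m$. Summing over $a$ gives the
formula.
\end{proof}

\begin{corollary}
If all $k_i=0$ and $N\ge\dim V-1$, then the invariants of Viscardi's
space of level $N$ are the reduced genus one Gromov--Witten invariants
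of $V$.
\end{corollary}
\begin{proof}
Besides the ordinary invariant, only graphs with a single black vertex
contribute, and this vertex has genus one and $2m+|I|\le r$. Then
$m+|I|\le N$, so every partition is allowed, and all $b_J=1$. We have
\[
\kappa_{m+b}=\kappa_m\cdot(-m)(-m-1)\cdots(-m-b+1).
\]
Expanding a power in falling factorials gives
$\sum_\Pi\kappa_{m+|\Pi|}=\kappa_m(-m)^{|I|}$.

Zinger's theorem \cite[Thm.~1A]{Zin} states that the reduced invariant
minus the ordinary one is the sum over the same graphs, with the same
classes, and with coefficients $(-1)^{m-1+|I|}m^{|I|}(m-1)!/24$. These
coefficients agree with ours.
\end{proof}

\begin{example}
Let $V=\bP^2$, let $\beta$ be the class of a line, and consider
$\tau_1(\mathrm{pt})\tau_0(\mathrm{pt})$ in genus one. Viscardi's space
of level $3$ is empty. The vertices with $d_v\ge0$ have triples
$(1,1,\varnothing)$ and $(1,1,\{1\})$, and both have $P_v=1/24$. The
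accompanying genus zero invariants equal $1$. So
Theorem~\ref{thm:main} gives
$\langle\tau_1(\mathrm{pt})\tau_0(\mathrm{pt})\rangle_1=-1/12$, in
agreement with the genus one topological recursion relation.
\end{example}

\end{document}
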